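\documentclass[twoside]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tel}{\mathcal{T}_{\varepsilon,\lambda}}
\newcommand{\inj}{\mathbin{\check{\otimes}}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\quad$\Box$\par\medskip}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\Large\bf Hahn--Banach extension and hyperplane separation\\[1mm]
in topological $L^0$-modules beyond random local convexity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill

{\small\noindent{\bf Abstract}

By Kalton's theorem, a complete metrizable linear space has the Hahn--Banach extension property only if it is locally convex. We prove that the analogous statement for topological $L^0$-modules is true if and only if the probability space is purely atomic. Over an atomless space, duality theory reaches well beyond random locally convex modules, and we find its exact range in the basic classes. If a Banach space $X$ has the bounded approximation property, the module of random linear operators on $X$ satisfies the extension theorem, or the hyperplane separation theorem, precisely when $X'$ has finite cotype. For the closure of the finite rank random operators, no approximation property is needed. The module of stochastically continuous processes on a compact space $K$ satisfies these theorems precisely when $K$ is scattered. For an arbitrary module of stochastically continuous processes, the equicontinuous form of the separation theorem holds if and only if trimmed means of small vectors are small. We also represent the random conjugate spaces for scalar random operators that are limits of finite rank ones.

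\noindent{\bf Keywords}\ \ Topological $L^0$-modules; Random locally convex modules; Hahn--Banach extension property; Hyperplane separation; Random linear operators; Cotype; Random conjugate spaces}

\noindent\hrulefill

\noindent{\bf Contents}

\noindent 1. Introduction, preliminaries and a summary of the results\\
2. Separation theorems without random local convexity\\
3. Extension theorems for random operators and processes\\
4. Random conjugate spaces under the uniform topology\\
5. Further remarks on the three topologies\\
References

\section{Introduction, preliminaries and a summary of the results}
\setcounter{subsection}{-1}
\subsection{Introduction}

Duality in random functional analysis rests on two theorems: the extension of continuous $L^0$-linear functions, and the separation of a point from a closed $L^0$-convex set. For a random locally convex module, Guo, Xiao and Chen \cite{GXC} proved the separation theorem under the $(\varepsilon,\lambda)$-topology $\Tel$. Filipovi\'c, Kupper and Vogelpoth \cite{FKV} proved separation theorems under the locally $L^0$-convex topology $\mathcal T_c$. Guo \cite{Guo} joined the two theories. He gave the extension theorem for both topologies, and showed that a set with the countable concatenation property has the same closure in both. Random convex analysis \cite{GZZ} and stable compactness \cite{GMPTY} were built on this connection.

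All these extension and separation theorems start from a family of $L^0$-seminorms that defines the topology. General topological $L^0$-modules have also been studied: Guo and Peng \cite{GP} characterized those with enough continuous homomorphisms into $L^0$, and the recent random KKM principle \cite{GMT} is stated in this generality. So one would like to know how far the duality theory extends. \emph{Which topological $L^0$-modules satisfy the Hahn--Banach theorems?}

For linear spaces this is the problem of Duren, Romberg and Shields \cite{DRS}. After Shapiro \cite{Sha} had treated spaces with a basis, Kalton \cite{Kal} solved it: an $F$-space with the extension property is locally convex. Many classical theorems pass to $L^0$-modules by Boolean-valued transfer \cite{AZ}, so one might expect random locally convex modules to be the answer. This would exclude the random linear operators of Skorohod \cite{Sko}, cylindrical random variables and random measures, because their natural complete topology is not given by $L^0$-seminorms.

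We show that the expectation is wrong for every probability space that is not purely atomic, and that all the objects just mentioned do have a Hahn--Banach theory. What decides the matter is a cotype condition for operators, scatteredness of the index set for processes, and, for equicontinuous separation, a condition on trimmed means. We know of no earlier complete metrizable $L^0$-module that satisfies the Hahn--Banach theorems without being random locally convex.

The proofs borrow several classical ideas. Lemma 2.2 is in the tradition of Bade's functionals \cite{Bade}. Lemma 2.4 is an approximate form of Lyapunov's convexity theorem. Lemma 2.5 is Nikishin's \cite{Nik}. Lemma 3.2 is a uniform, module-valued version of the change of density theorems of Rosenthal \cite{Ros} and Maurey \cite{Mau}. The counterexample in Subsection 3.2 combines Kashin's decomposition \cite{Kas} with the logarithmic drift of skewed Cauchy sums, an effect familiar from Ribe's space \cite{Ribe,KPR}.

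Subsections 1.1 and 1.2 fix the terminology, and Subsection 1.3 summarizes the results. They are proved in Sections 2--4. Section 5 says what remains open.

\subsection{Topological $L^0$-modules and the uniform topology}

Scalars are real. We fix a probability space $(\Omega,\F,P)$, called the base, and write $\E$ for expectation. The algebra $L^0=L^0(\F,\R)$ carries the topology of convergence in probability. The symbols $\bigvee$ and $\bigwedge$ denote essential supremum and infimum, and $I_A$ is the indicator of $A$. For a Banach space $Y$, the dual is $Y'$ and the closed unit ball is $B_Y$.

A subset $G$ of an $L^0$-module is \emph{stable} if $I_Ax+I_{A^c}y\in G$ for all $x,y\in G$ and $A\in\F$. It is \emph{$L^0$-convex} if $\xi x+(1-\xi)y\in G$ for all $x,y\in G$ and $0\le\xi\le1$. It is \emph{solid} if $\xi G\subset G$ whenever $|\xi|\le1$.

A \emph{random seminorm} on a linear space is a subadditive map $p$ into $L^0_+$ with $p(\alpha x)=|\alpha|p(x)$ for $\alpha\in\R$. On a module, it is an \emph{$L^0$-seminorm} if this identity holds for all $\alpha\in L^0$. A \emph{random locally convex module} is a module with a separating family of $L^0$-seminorms. Its topology $\Tel$ has the local base $\{x:P\{p(x)<\varepsilon\}>1-\lambda\}$, where $p$ runs over finite maxima of the given seminorms. When the family consists of one norm, we have a \emph{random normed ($RN$) module}.

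\hd{Definition 1.1.} A \emph{topological $L^0$-module} is an $L^0$-module $E$ with a Hausdorff topology for which addition and the multiplication $L^0\times E\to E$ are continuous. It is an \emph{$F$-module} if it is complete and metrizable. It is \emph{random locally convex} if its topology is $\Tel$ for some family of $L^0$-seminorms. Its \emph{random conjugate space} $E^*$ consists of the continuous $L^0$-linear maps $E\to L^0$.

``Neighborhood'' always means neighborhood of $0$. We use the following fact several times:
\begin{equation}\label{small}
\text{for each neighborhood $W$ there is $\delta>0$ with $I_AE\subset W$ whenever $P(A)\le\delta$.}
\end{equation}
Indeed, $NV\subset W$ for some neighborhoods $N\subset L^0$ and $V\subset E$. The set $V$ is absorbing, and $N\supset I_AL^0$ when $P(A)$ is small. Note also that $\sum_n I_{A_n}f_n\in E^*$ if the $f_n$ lie in $E^*$ and the $A_n$ are disjoint.

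\hd{Example 1.2.} Throughout, $(S,\|\cdot\|)$ is a $\Tel$-complete $RN$ module containing an element $s$ with $\|s\|=1$. The main cases are $S=L^0$ and $S=L^0(\F,Z)$ for a Banach space $Z\neq\{0\}$. For a family $x=(x(t))$ in $S$ put
$$|x|_u=\sup_t\E[\,\|x(t)\|\wedge1\,].$$
This functional defines the \emph{uniform topology} $\mathcal T_u$, that is, uniform convergence in probability. Each of the following is an $F$-module under $\mathcal T_u$.

(1) $C(K,S)$, the continuous maps from a nonempty compact Hausdorff space $K$ into $(S,\Tel)$. These are the stochastically continuous processes on $K$.

(2) $\mathcal L(X,S)$, the continuous linear operators from a Banach space $X$ into $(S,\Tel)$, with $t$ ranging over $B_X$. For $S=L^0$ these are the cylindrical random variables. For a Hilbert space $H$, the elements of $\mathcal L(H,L^0(\F,H))$ are Skorohod's strong random operators.

(3) $Y\inj S$, for a Banach space $Y$. This is the closure of $Y\otimes S$ in $C(B_{Y'},S)$, where $B_{Y'}$ has the weak$^*$ topology and $\sum y_l\otimes s_l$ is the operator $a\mapsto\sum a(y_l)s_l$.

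Multiplication by $s$ embeds $Y\otimes L^0$ isometrically in $Y\inj S$. By Goldstine's theorem, $X'\inj S$ embeds isometrically in $\mathcal L(X,S)$.

\subsection{Extension, separation and two substitutes for local convexity}

\hd{Definition 1.3.} A topological $L^0$-module $E$ has

(1) the \emph{extension property} if every continuous $L^0$-linear map from a submodule into $L^0$ extends to an element of $E^*$;

(2) the \emph{separation property} if for every nonempty closed $L^0$-convex set $G$ and every $x\notin G$ there is $f\in E^*$ with $P\{f(x)>\bigvee f(G)\}>0$;

(3) the \emph{equicontinuous separation property} if for every neighborhood $W$ there are $c>0$ and an equicontinuous set $\Phi\subset E^*$ such that each nonempty $L^0$-convex set $G$ disjoint from $W$ satisfies $P\{\bigwedge f(G)\ge1\}\ge c$ for some $f\in\Phi$.

All three properties pass to submodules. For $U\subset E$ and $0<\lambda<1$ let
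$$U_\lambda=\{x\in E: I_Ax\in U\text{ for some $A$ with }P(A^c)\le\lambda\}.$$
For a finite sequence $\mathbf x=(x_1,\dots,x_m)$ in $E$ and $0<\eta<1$, the \emph{$\eta$-trimmed means} of $\mathbf x$ form the $L^0$-convex set
$$T_\eta(\mathbf x)=\Big\{\frac1m\sum_{j=1}^m\xi_jx_j:\ \xi_j\in L^0,\ 0\le\xi_j\le1,\ \frac1m\sum_{j=1}^m\xi_j\ge1-\eta\Big\}.$$

\hd{Definition 1.4.} $E$ is \emph{locally convex in probability} if every neighborhood contains a convex solid set $U$ such that each $U_\lambda$ is a neighborhood. $E$ has \emph{small trimmed means} if for every neighborhood $W$ and every $\eta$ there is a neighborhood $V$ such that $T_\eta(\mathbf x)$ meets $W$ for each finite sequence $\mathbf x$ in $V$.

A random locally convex module is locally convex in probability: take $U=\{x:p(x)\le\varepsilon/2\}$. The new freedom is that $U$ need not be stable.

\subsection{The main results}

\emph{General criteria} (Theorems 2.1 and 2.3). Local convexity in probability implies all three properties of Definition 1.3. Equicontinuous separation implies small trimmed means. Over an atomless base, these last two conditions are equivalent for every submodule of $C(K,S)$.

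\emph{Random operators} (Theorem 3.1). Over an atomless base, $Y\inj S$ has the extension property, or the separation property, if and only if $Y$ has finite cotype. The same holds for $\mathcal L(X,S)$, with $Y=X'$, when $X$ has the bounded approximation property. In infinite dimensions these modules are never random locally convex.

\emph{Processes} (Theorem 3.6). Over an atomless base, $C(K,S)$ has either property if and only if $K$ is scattered.

\emph{Kalton's theorem over $L^0$} (Theorem 3.7). The extension property forces an $F$-module to be random locally convex exactly when the base is purely atomic.

\emph{Random conjugate spaces} (Theorem 4.1). Over an atomless base, and for $Y$ of finite cotype, we describe $(Y\inj L^0)^*$. We also extend Guo's theorem on equal closures from two topologies to three.

\section{Separation theorems without random local convexity}

\subsection{Local convexity in probability}

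In this subsection the base is arbitrary.

\hd{Theorem 2.1.} Let $E$ be a topological $L^0$-module.

(1) If $E$ is locally convex in probability, it has the equicontinuous separation property.

(2) Equicontinuous separation implies separation, and separation implies extension.

(3) Equicontinuous separation implies that $E$ has small trimmed means.

The separating functions come from the following algebraic lemma.

\hd{Lemma 2.2.} Let $U\subset E$ be convex and solid, with every $U_\lambda$ absorbing. Let $G$ be a nonempty $L^0$-convex set disjoint from $U_\delta$. Then there is an $L^0$-linear $f:E\to L^0$ such that
$$\E|f(x)|\le2\quad(x\in U),\qquad P\Big\{\bigwedge f(G)\ge1\Big\}\ge\delta/2 .$$

\hd{Proof.} The set $E_U=\bigcup_n nU$ is an $L^\infty$-module. The gauge $q$ of $U$ is a seminorm on it, with $q(\xi x)\le\|\xi\|_\infty q(x)$. For each $x\in E$ there are sets $A$, of probability arbitrarily close to $1$, with $I_Ax\in E_U$. Hence
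$$C=E_U\cap\{\xi y:\ y\in G,\ 0\le\xi\le1,\ \E(1-\xi)<\delta/2\}$$
is nonempty. It is convex because $G$ is $L^0$-convex.

Suppose that $\xi y\in C$, with $\xi$ and $y$ as above, and $q(\xi y)<1/2$. Put $A=\{\xi\ge1/2\}$. Then $I_Ay\in U$ and $P(A^c)<\delta$, contrary to the hypothesis. So $q\ge1/2$ on $C$. The classical separation theorem gives a linear functional $\varphi$ on $E_U$ with $|\varphi|\le2q$ and $\varphi\ge1$ on $C$.

We use the Yosida--Hewitt decomposition \cite{YH}. Each $\ell\in(L^\infty)'$ is uniquely the sum of a functional with a density in $L^1$ and a singular functional. The latter vanishes on $I_AL^\infty$ for sets $A$ of probability arbitrarily close to $1$. The map from $\ell$ to the density is a contraction and is $L^\infty$-linear.

For $x\in E_U$, let $f(x)$ be the density belonging to $\xi\mapsto\varphi(\xi x)$. Then $f$ is $L^\infty$-linear and $\E|f(x)|\le2q(x)$. The rule ``$f(x)=f(I_Ax)$ on $A$ whenever $I_Ax\in E_U$'' is consistent, and extends $f$ to an $L^0$-linear map on $E$.

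Suppose that $P\{f(y)<1\}>1-\delta/2$ for some $y\in G$. Choose $A\subset\{f(y)<1\}$ with $P(A)>1-\delta/2$ and $I_Ay\in E_U$. After shrinking $A$ slightly, the functional $\xi\mapsto\varphi(\xi I_Ay)$ has no singular part. Then $I_Ay\in C$ and $\varphi(I_Ay)=\E[I_Af(y)]<1$, a contradiction.

Thus $P\{f(y)\ge1\}\ge\delta/2$ for all $y\in G$. The set $f(G)$ is directed downwards, so its infimum is the limit of a decreasing sequence in it. The bound passes to this limit.\eop

By Markov's inequality, every $L^0$-linear $f$ with $\E|f|\le2$ on $U$ satisfies
\begin{equation}\label{equi}
P\{|f(x)|>\lambda\}\le3\lambda\qquad(x\in\lambda^2U_\lambda).
\end{equation}

\hd{Proof of Theorem 2.1.} (1) Given $W$, take a neighborhood $W'$ with $W'+W'\subset W$, and take $U\subset W'$ as in Definition 1.4. By \eqref{small}, $U_\delta\subset W$ for some $\delta$. Let $\Phi$ consist of the $L^0$-linear $f$ with $\E|f|\le2$ on $U$. It is equicontinuous by \eqref{equi}, and Lemma 2.2 gives the conclusion with $c=\delta/2$.

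(2) For the first implication, apply the hypothesis to $x-G$.

For the second, let $f:M\to L^0$ be continuous and $L^0$-linear. Let $B_f$ be the essential union of the sets $\{f(x)\ne0\}$. Every subset of $B_f$ of positive probability contains a set $B$ of positive probability for which there is $x_0=I_Bx_0\in M$ with $f(x_0)=I_B$.

The closure $N$ of $\ker f$ in $E$ does not contain $x_0$. So there are $g\in E^*$ and $A$ with $P(A)>0$ and $g(x_0)>\bigvee g(N)$ on $A$. As $N$ is a submodule, $I_Ag$ vanishes on $N$. Hence $g(x_0)>0$ on $A$, and $A\subset B$. For $x\in M$ we have $I_Bx-f(x)x_0\in\ker f$, so $g(x)=f(x)g(x_0)$ on $A$. Thus $I_Af$ has a continuous extension. A maximal disjoint family of such sets $A$ covers $B_f$, and we concatenate the extensions.

(3) Let $c$ and $\Phi$ correspond to $W$. Choose $V$ so that $P\{|f(x)|>1/2\}\le c\eta/2$ for $f\in\Phi$ and $x\in V$. Let $x_1,\dots,x_m\in V$ and $f\in\Phi$. Outside a set of probability at most $c/2$, at most $\eta m$ indices satisfy $|f(x_j)|>1/2$. Discarding these indices there, we obtain $z\in T_\eta(\mathbf x)$ with $P\{f(z)\ge1\}\le c/2$. Since $f\in\Phi$ was arbitrary, $T_\eta(\mathbf x)$ must meet $W$.\eop

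\subsection{Trimmed means and stochastically continuous processes}

In this subsection the base is atomless. Its main result is the converse of Theorem 2.1(3).

\hd{Theorem 2.3.} A submodule $E$ of $C(K,S)$ has the equicontinuous separation property if and only if it has small trimmed means.

Let $\mu$ be a Radon probability on $K$ and $x\in C(K,S)$. The continuous map $t\mapsto\|x(t)\|$ has a jointly measurable version, which we regard as an element of $L^0(\mu\otimes P)$. Put
$$\rho_\mu(x)=\int_K(\|x(t)\|\wedge1)\,d\mu(t)\in L^0_+,\qquad d_\mu(x)=\E\rho_\mu(x)\le|x|_u .$$

The proof needs three lemmas. The first shows that stable sets behave like convex ones. It is the only step that uses the absence of atoms.

\hd{Lemma 2.4.} (1) Let $h_1,\dots,h_m:K\to L^1(P)$ be continuous and let $\tau>0$. There is a partition $A_1,\dots,A_m$ of $\Omega$ such that $|\E[I_{A_i}h_j(t)]-\frac1m\E h_j(t)|\le\tau$ for all $i,j,t$.

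(2) For every nonempty stable set $\mathcal H$ of continuous maps $K\to L^1(P)$, there is a Radon probability $\mu$ with
$$\inf_{h\in\mathcal H}\int_K\E h(t)\,d\mu(t)=\inf_{h\in\mathcal H}\max_{t\in K}\E h(t).$$

(3) For every nonempty stable $G\subset C(K,S)$, there is $\mu$ with $\inf_Gd_\mu=\inf_G|\cdot|_u$.

\hd{Proof.} (1) The functions $h_j(t)$ form a compact subset of $L^1$. So some finite algebra $\mathcal G\subset\F$ satisfies $\|h_j(t)-\E[h_j(t)|\mathcal G]\|_1\le\tau$ for all $j,t$. Split each atom of $\mathcal G$ into $m$ parts of equal probability, and let $A_i$ be the union of the $i$-th parts.

(2) Let $b$ be the right side. We may assume that it is finite. By (1) with $m=2$, the closure of $\{\E h(\cdot):h\in\mathcal H\}$ in $C(K)$ is midpoint convex, hence convex. It misses the open convex set $\{\phi:\max\phi<b\}$. A nonzero separating functional is positive, and after normalization it is the required $\mu$.

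(3) Apply (2) to the maps $t\mapsto\|x(t)\|\wedge1$, $x\in G$.\eop

\hd{Lemma 2.5 (Nikishin).} Let $N$ be a random seminorm, $D$ an absolutely convex set and $\delta>0$. Suppose that $P\{N(x)>1\}\le\delta$ for all $x\in D$. Then there is $A$ with $P(A^c)\le2\delta$ and
$$P(A\cap\{N(x)>t\})\le4\delta/t\qquad(x\in D,\ t\ge2).$$

\hd{Proof.} Take finitely many $x_i\in D$ and $t_i>0$ with $\sum1/t_i\le1$. All the sums $\sum\pm x_i/t_i$ lie in $D$. Wherever $N(x_i)>t_i$ for some $i$, at least half of these sums have $N>1$. Hence $P(\bigcup_i\{N(x_i)>t_i\})\le2\delta$.

Take a maximal disjoint family of sets $B_i\subset\{N(x_i)>t_i\}$ with $x_i\in D$, $t_i\ge2$ and $P(B_i)>4\delta/t_i$. If $\sum1/t_i>1/2$, some finite subfamily has its sum in $(1/2,1]$. Its union then has probability greater than $2\delta$, which is impossible. So $\sum1/t_i\le1/2$, and $P(\bigcup B_i)\le2\delta$. By maximality, the complement of the union is the required set.\eop

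The third lemma finds a small translated copy of a convex set that stays away from $0$ in measure. Its constant must not depend on the set.

\hd{Lemma 2.6.} For each $\varepsilon\in(0,1)$ there is $\eta\in(0,1)$ with the following property. Let $N$ be a random seminorm over any probability measure $Q$, and put $d(x)=\int(N(x)\wedge1)\,dQ$. Let $D$ be absolutely convex, with $N(D)$ bounded above in $L^0(Q)$ and $\sup_Dd>\varepsilon$. Then there is $y\in D$ such that $d>\eta$ on $y+\eta D$.

\hd{Proof.} Put $\alpha=\varepsilon/4$, $M=e^{1/\alpha}$ and $\eta=(\alpha/(6M))^4$. Multiply $N$ by the indicator of a set of measure close to $1$, so that $N(D)$ is bounded by a constant and still $\sup_Dd>\varepsilon$. It suffices to prove the conclusion for this smaller seminorm.

Let $\mathcal V$ be the convex set of functions $0\le v\le1$ with $\int v\sqrt{N(x)}\,dQ\le\alpha$ for all $x\in D$. It contains a positive constant. Choose $v\in\mathcal V$ that maximizes $\int\log v\,dQ$ to within $1-\log2$. Comparing $v$ with $(v+v')/2$ gives
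\begin{equation}\label{logopt}
\int\log(1+v'/v)\,dQ\le1\qquad(v'\in\mathcal V).
\end{equation}
Lemma 2.5 applies to $v^2N/4$ with $\delta=\alpha/2$. It gives a set $B$ with $Q(B^c)\le\alpha$ and
$$Q(B\cap\{v\sqrt{N(x)}>r\})\le2/r^2\qquad(x\in D,\ r\ge3).$$
If $x\in D$ and $d(x)\le\eta$, we truncate at $r=\eta^{-1/4}$ and find
$$\int_Bv\sqrt{N(x)}\,dQ\le r\sqrt\eta+2/r=3\eta^{1/4}.$$

Suppose that the conclusion fails. For each $y\in D$ there is then $z\in D$ such that $x=(y+\eta z)/2\in D$ has $d(x)\le\eta$. Since $N(y)\le2N(x)+\eta N(z)$,
$$\int_Bv\sqrt{N(y)}\,dQ\le3\sqrt2\,\eta^{1/4}+\alpha\sqrt\eta\le6\eta^{1/4}=\alpha/M .$$
So $v'=I_B\min(1,Mv)$ belongs to $\mathcal V$. By \eqref{logopt}, $Q(B\cap\{Mv\le1\})\le1/\log M=\alpha$. Hence $v'=1$ outside a set of measure at most $2\alpha$. As $N\wedge1\le\sqrt N$, it follows that $d\le3\alpha<\varepsilon$ on $D$, a contradiction.\eop

\hd{Proof of Theorem 2.3.} Assume that $E$ has small trimmed means, and let $0<\varepsilon<1$. Take $\eta$ from Lemma 2.6 for $\varepsilon/2$. Choose $\gamma\in(0,1)$ such that
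\begin{equation}\label{tm}
\text{if $x_j\in E$ and $|x_j|_u\le2\gamma$ for all $j$, then $|z|_u<\eta/4$ for some $z\in T_{\eta/2}(\mathbf x)$.}
\end{equation}
Put $\delta=\gamma\eta/2$. For a Radon probability $\nu$ on $K$, let $Z^\nu=\{x\in E:\rho_\nu(x)\le\delta\}$, and let $U^\nu$ be its convex hull. The set $Z^\nu$ is stable and solid, so $U^\nu$ is convex and solid. By Markov's inequality, $(U^\nu)_\lambda$ contains $\{x\in E:|x|_u\le\delta\lambda\}$, whatever $\nu$ is. By \eqref{equi}, the set $\Phi$ of all $L^0$-linear $f$ with $\E|f|\le2$ on some $U^\nu$ is equicontinuous.

Let $G\subset E$ be nonempty and $L^0$-convex, with $|\cdot|_u\ge\varepsilon$ on $G$. Lemma 2.4(3) gives $\mu$ with $d_\mu\ge\varepsilon$ on $G$. We claim that
\begin{equation}\label{claim}
\text{$d_\mu\le\varepsilon/2$ on $U^\nu$ for some $\nu$.}
\end{equation}
Granting this, $G$ misses $(U^\nu)_{\varepsilon/3}$, and Lemma 2.2 completes the proof with $c=\varepsilon/6$.

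Suppose that \eqref{claim} is false. For a finite sequence $\mathbf x$ in $E$ put
$$\Gamma(\mathbf x)=\bigwedge\{\rho_\mu(z):z\in T_{\eta/2}(\mathbf x)\}.$$
Since $T_{\eta/2}(\mathbf x)$ is stable, $\E\Gamma(\mathbf x)$ is the infimum of $d_\mu$ over this set.

\emph{Step 1: each $Z^\nu$ contains a finite sequence $\mathbf x$ with $\E\Gamma(\mathbf x)\ge\eta$.} Since \eqref{claim} fails, there are $w_1,\dots,w_n\in Z^\nu$ such that the set
$$D=\Big\{\sum\xi_iw_i:\ \xi_i\in L^0,\ \sum|\xi_i|\le1\Big\}$$
satisfies $\sup_Dd_\mu>\varepsilon/2$. Apply Lemma 2.6 with $Q=\mu\otimes P$ and $N(x)=\|x(\cdot)\|$, which is bounded on $D$ by $\max_iN(w_i)$. We get $y=\sum\xi_iw_i\in D$ with $d_\mu>\eta$ on $y+\eta D$.

Take $m\ge2n/\eta$ and round each $\xi_i$ towards $0$ to a multiple of $1/m$. The resulting vector lies in $y+\frac\eta2D$. It has the form $\frac1m\sum_{j=1}^mx_j$, where each $x_j$ is a finite concatenation of $0$ and the $\pm w_i$. Thus $x_j\in Z^\nu\cap D$, and $T_{\eta/2}(\mathbf x)\subset y+\eta D$. This proves Step 1.

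\emph{Step 2: one sequence serves for all $t\in K$.} For any $\mathbf x=(x_1,\dots,x_m)$ in $E$ put
$$h_{\mathbf x}(t)=\frac1m\sum_{j=1}^m(\|x_j(t)\|\wedge1)-\gamma\,\Gamma(\mathbf x).$$
Repeating all the terms of $\mathbf x$ equally often does not change $h_{\mathbf x}$. So any two sequences can be given the same length and concatenated term by term. This shows that the maps $h_{\mathbf x}$ form a stable set.

By Step 1, $\inf_{\mathbf x}\int\E h_{\mathbf x}\,d\nu\le\delta-\gamma\eta=-\gamma\eta/2$ for every $\nu$. Lemma 2.4(2) gives $\mathbf x$ with $\E h_{\mathbf x}(t)<-\gamma\eta/4$ for all $t$. Since $0\le\Gamma\le1$, this implies
$$\E\Gamma(\mathbf x)>\eta/4,\qquad\frac1m\sum_{j=1}^m\E[\,\|x_j(t)\|\wedge1\,]\le\gamma\quad(t\in K).$$

\emph{Step 3: random rotation.} Apply Lemma 2.4(1) to $h_j(t)=\|x_j(t)\|\wedge1$ with $\tau=\gamma/m$. Put $x_j'=\sum_iI_{A_i}x_{i+j}$, with indices modulo $m$. Then $|x_j'|_u\le2\gamma$ for all $j$, and $T_{\eta/2}(\mathbf x')=T_{\eta/2}(\mathbf x)$. Every $z$ in this set has $|z|_u\ge d_\mu(z)>\eta/4$. This contradicts \eqref{tm}.\eop

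\section{Extension theorems for random operators and processes}

A Banach space $Y$ has \emph{finite cotype} if, for some $q<\infty$ and some $C_q\ge1$, the quantity $(\sum\|y_i\|^q)^{1/q}$ is always at most $C_q$ times the average of $\|\sum\pm y_i\|$ over the signs. The central result of the paper is the following.

\hd{Theorem 3.1.} Let the base be atomless. Suppose that either $E=Y\inj S$ for a Banach space $Y$, or $E=\mathcal L(X,S)$ and $Y=X'$ for a Banach space $X$ with the bounded approximation property. The following are equivalent:

(1) $Y$ has finite cotype;

(2) $E$ is locally convex in probability;

(3) $E$ has the equicontinuous separation property;

(4) $E$ has the separation property;

(5) $E$ has the extension property.

\noindent If $Y$ is infinite dimensional, then $E$ is not random locally convex.

\subsection{Finite cotype is sufficient}

\hd{Lemma 3.2.} Let $Y$ have finite cotype and let $0<\lambda<1$. There is a constant $L$ with the following property. For every $T\in Y\otimes S$ with $|T|_u\le\lambda$ there is $A$ with
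$$P(A^c)\le4\lambda,\qquad M(A):=\sup_{a\in B_{Y'}}\E[I_A\|Ta\|]\le L .$$

\hd{Proof.} Write $T=\sum_ly_l\otimes s_l$. Apply Lemma 2.5, and then remove a further set of probability at most $\lambda$. We obtain $A_0$ with $P(A_0^c)\le3\lambda$, on which all the $\|s_l\|$ are bounded, and such that $P(A_0\cap\{\|Ta\|>t\})\le4/t$ for $a\in B_{Y'}$ and $t\ge2$. So $M(A_0)<\infty$, and
\begin{equation}\label{trunc}
\E[I_{A_0}(\|Ta\|\wedge R)]\le2+4\log R\qquad(a\in B_{Y'},\ R\ge2).
\end{equation}

Fix an integer $n\ge(4C_q)^q$. Let $A\subset A_0$, $M\ge2$ and $M(A)\le M$. We claim that some $g\ge0$ satisfies
\begin{equation}\label{ui}
\E g\le nM,\qquad\E[I_A(\|Ta\|-g)^+]\le M/4\quad(a\in B_{Y'}).
\end{equation}
Otherwise we can choose $a_1,\dots,a_n\in B_{Y'}$ successively, each increasing the expectation of the running maximum by more than $M/4$. Then $\E[I_A\max_i\|Ta_i\|]>nM/4$. Partition $A$ into sets $A_i$ on which the maximum is $\|Ta_i\|$.

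Apply the norm preserving extension theorem in $S$ \cite[Theorem 2.9]{Guo} to the submodule generated by $\sum I_{A_i}Ta_i$. It gives $h\in S^*$ with $|h(\cdot)|\le\|\cdot\|$ and $h(Ta_i)=\|Ta_i\|$ on $A_i$. Put $z_i=\sum_l\E[I_{A_i}h(s_l)]\,y_l\in Y$. Then $a(z_i)=\E[I_{A_i}h(Ta)]$ for $a\in Y'$, so $\|\sum\pm z_i\|\le M$ for all signs. Therefore
$$nM/4<\sum_ia_i(z_i)\le\sum_i\|z_i\|\le n^{1-1/q}C_qM,$$
contrary to the choice of $n$. This proves \eqref{ui}.

Let $R=nM^2/\lambda$ and $A'=A\cap\{g\le R\}$. By \eqref{trunc} and \eqref{ui},
$$P(A\setminus A')\le\lambda/M,\qquad M(A')\le M/4+2+4\log(nM^2/\lambda).$$
Choose $L\ge2$, depending only on $n$ and $\lambda$, so that the last bound is at most $M/2$ for all $M\ge L$. Take $k\ge1$ with $M(A_0)\le2^kL$. Starting from $A_0$, perform this step for $M=2^kL,\,2^{k-1}L,\dots,2L$. The total probability lost is at most $\lambda$, and the final set has $M(A)\le L$.\eop

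\hd{Proof of (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5) in Theorem 3.1.} Let $B$ be the ball over which $|\cdot|_u$ is computed, so that $B=B_{Y'}$ or $B=B_X$. There is $\beta\ge1$ such that each $T\in E$ with $|T|_u<\lambda/\beta$ is the pointwise limit on $B$ of a net $T_\alpha\in Y\otimes S$ with $|T_\alpha|_u\le\lambda$. In the first case take $\beta=1$. In the second, take $T_\alpha=Tu_\alpha$, where the $u_\alpha$ are finite rank operators of norm at most $\beta$ tending pointwise to the identity of $X$.

Let $A_\alpha$ be the sets given by Lemma 3.2, and let $w$ be a weak$^*$ cluster point of $(I_{A_\alpha})$ in $L^\infty$. For fixed $a\in B$ and $R$, we have $\|T_\alpha a\|\wedge R\to\|Ta\|\wedge R$ in $L^1$. Letting $R\to\infty$, we get $\E[w\|Ta\|]\le L$. Also $\E(1-w)\le4\lambda$. So $A=\{w\ge1/2\}$ satisfies $P(A^c)\le8\lambda$ and $\sup_{a\in B}\E[I_A\|Ta\|]\le2L$.

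The set
\begin{equation}\label{U}
U=\{T\in E:\ \E\|Ta\|\le\varepsilon\text{ for all }a\in B\}
\end{equation}
is convex and solid, and $|\cdot|_u\le\varepsilon$ on it. For $\lambda<1/8$ we have shown that $U_{8\lambda}$ contains the neighborhood $\frac{\varepsilon}{2L}\{T:|T|_u<\lambda/\beta\}$. This proves (2). The other implications are in Theorem 2.1.\eop

\subsection{Finite cotype is necessary}

The extension property passes to submodules. So the implication (5)$\Rightarrow$(1) of Theorem 3.1 follows from the next result.

\hd{Theorem 3.3.} If the base is atomless and $Y$ does not have finite cotype, then $(Y\otimes L^0,\mathcal T_u)$ does not have the extension property.

\hd{Proof.} We use two known results. On $\R^n$, the norms $\|\cdot\|_p$ are the unnormalized $\ell_p$-norms.

(i) Put $n_k=2^{5^k}$ for $k\ge1$. By the Maurey--Pisier theorem \cite{MP}, every subspace of finite codimension in $Y$ contains $2$-isomorphic copies of all the spaces $\ell_\infty^n$. Mazur's construction of basic sequences then gives operators $J_k:\ell_\infty^{n_k}\to Y$ of norm at most $1$ such that $\max_k\|z_k\|_\infty\le8\|\sum_kJ_kz_k\|$ for all finite sums. By the classical Hahn--Banach theorem there are $a_{k,i}\in8B_{Y'}$ such that $a_{k,i}(\sum_lJ_lz_l)$ is the $i$-th coordinate of $z_k$.

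(ii) By Kashin's theorem (\cite{Kas}; see \cite[Chapter 6]{Pis}), there is a constant $\kappa\ge1$ such that, for each even $n$, some subspace $Z\subset\R^n$ of dimension $n/2$ satisfies
\begin{equation}\label{kashin}
\|z\|_2\le\kappa n^{-1/2}\|z\|_1\qquad(z\in Z\cup Z^\perp).
\end{equation}

We need two consequences of (ii). First, let $0\ne z\in Z$ and $r=n^{-1/2}\|z\|_2$. Let $\theta$ be the proportion of coordinates with $|z_i|\ge r/(2\kappa)$. By \eqref{kashin} and the Cauchy--Schwarz inequality, $r/\kappa\le r/(2\kappa)+r\sqrt\theta$. Hence
\begin{equation}\label{spread}
\theta\ge1/(4\kappa^2).
\end{equation}
Second, let $v$ be an extreme point of $Z\cap[-1,1]^n$. It has at least $n/2$ coordinates of modulus $1$. So $e=v/\|v\|_2^2$ satisfies
$$\langle e,v\rangle=1,\qquad\|e\|_2\le\sqrt{2/n},\qquad\|e\|_1\le\sqrt2 .$$
Write $Z_k,v_k,e_k$ for these objects in dimension $n_k$.

\emph{Step 1: the function.} Let $u_k$ be a random vector on $\Omega$, uniformly distributed on $\{-1,1\}^{n_k}$. Products of vectors are taken coordinatewise. Let $M$ be the submodule of all finite sums
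$$x=\sum_kJ_k(u_kz_k),\quad z_k\in L^0(\F,Z_k),\qquad\text{and put}\qquad f(x)=\sum_k4^{-k}\langle e_k,z_k\rangle .$$
With $r(x)=\max_k2^{-k}n_k^{-1/2}\|z_k\|_2$, we have $|f(x)|\le\sqrt2\,r(x)$.

On an auxiliary probability space, take uniform signs $\epsilon_k$ and uniform indices $i_k\le n_k$, all independent. Put $a=\frac18\sum_k2^{-k}\epsilon_ka_{k,i_k}\in B_{Y'}$. Fix $\omega$, and an index $k$ at which $r(x)(\omega)$ is attained. By \eqref{spread} and the symmetry of $\epsilon_k$, we have $|a(x(\omega))|\ge r(x)(\omega)/(16\kappa)$ with auxiliary probability at least $1/(8\kappa^2)$. Fubini's theorem gives
$$|x|_u\ge\frac1{8\kappa^2}\,\E\Big[\frac{r(x)}{16\kappa}\wedge1\Big].$$
Thus $f$ is continuous on $M$. Suppose that it has a continuous $L^0$-linear extension $F$ to $Y\otimes L^0$.

\emph{Step 2: Cauchy vectors.} Call $w$ a \emph{Cauchy vector} if it has the law of $(b_iC_i)_i$, where the $C_i$ are independent standard Cauchy variables and the $b_i\in[-1,1]$ are constants. For $a\in B_{Y'}$, the functional $a\circ J_k$ has $\ell_1$-norm at most $1$, so $a(J_kw)$ is Cauchy with scale at most $1$. Hence the vectors $J_kw$, for all $k$ and all Cauchy vectors $w$ on $\Omega$, form a bounded set. So there is $t\ge1$, independent of $k$, with $P\{|F(J_kw)|>t\}\le1/16$ for all of them.

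Fix $k$, drop it from the subscripts, and put $\tau=4^kt$. There is $g\in L^0(\F,\R^n)$ with $F(J(uz))=4^{-k}\langle g,z\rangle$ for all $z\in L^0(\F,\R^n)$. As $F$ extends $f$, we have $g-e\in Z^\perp$ almost surely. In particular $\langle g,v\rangle=1$. For each Cauchy vector $w$ on $\Omega$,
\begin{equation}\label{test}
P\{|\langle g,uw\rangle|>\tau\}\le1/16 .
\end{equation}

Enlarge the probability space so that it carries a vector $C=(C_i)_{i\le n}$ of independent standard Cauchy variables, independent of $(u,g)$. We claim that \eqref{test} also holds for every Cauchy vector of the form $w=\Psi(u,C)$ with $\Psi$ Borel.

To see this, take simple random vectors $g^l\to g$ almost surely. Since $\Omega$ is atomless, it carries a copy $C^l$ of $C$ independent of the finite-valued pair $(u,g^l)$. Then $w^l=\Psi(u,C^l)$ is a Cauchy vector on $\Omega$ with the law of $w$. The variable $\langle g^l,uw^l\rangle$ has the law of $\langle g^l,uw\rangle$, and $\langle g-g^l,uw^l\rangle\to0$ in probability. So $\langle g,uw^l\rangle\to\langle g,uw\rangle$ in law, and the claim follows from the portmanteau theorem.

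\emph{Step 3: $g$ is spread out.} Take $w=C$. Given $(u,g)$, the variable $\langle g,uC\rangle$ is Cauchy with scale $\|g\|_1$, and its modulus exceeds the scale with probability $1/2$. So the event $A=\{\|g\|_1\le\tau\}$ has probability at least $7/8$. Applying \eqref{kashin} to $g-e$, we find that on $A$
\begin{equation}\label{flat}
\|g\|_2\le n^{-1/2}\big(\sqrt2+\kappa(\tau+\sqrt2)\big)\le4\kappa\tau n^{-1/2}.
\end{equation}

\emph{Step 4: the logarithmic drift.} Put $w_i=u_iv_i|C_i|$. Let $w_i'=w_i$ if $|C_i|\le n$, and $w_i'=-w_i$ otherwise. Since $u$ is uniform and independent of $C$, both $w$ and $w'$ are Cauchy vectors. With $\zeta_i=|C_i|I_{\{|C_i|\le n\}}$, the sum
$$\Sigma=\sum_ig_iv_i\zeta_i=\tfrac12\big(\langle g,uw\rangle+\langle g,uw'\rangle\big)$$
therefore satisfies $P\{|\Sigma|>\tau\}\le1/8$.

On the other hand, $\E\zeta_i=m_n:=\frac1\pi\log(1+n^2)$ and $\E\zeta_i^2\le n$. Given $(u,g)$, the mean of $\Sigma$ is $m_n\langle g,v\rangle=m_n$. By \eqref{flat}, its conditional variance on $A$ is at most $16\kappa^2\tau^2$. Chebyshev's inequality gives
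$$P\{\Sigma\ge m_n-8\kappa\tau\}\ge\tfrac78\cdot\tfrac34>\tfrac18 .$$
Hence $m_n\le9\kappa\tau$, and so
$$\tfrac2\pi\,5^k\log2\le9\kappa t\,4^k .$$
This is false for large $k$.\eop

The next lemma completes the proof of Theorem 3.1.

\hd{Lemma 3.4.} If the base is atomless and $\dim Y=\infty$, then $(Y\otimes L^0,\mathcal T_u)$ is not random locally convex.

\hd{Proof.} Otherwise some neighborhood $V=\{x:P\{p(x)<\varepsilon\}>1-\lambda\}$, with $p$ an $L^0$-seminorm, lies in $\{x:|x|_u<1\}$. By Dvoretzky's theorem there are unit vectors $y_1,\dots,y_n\in Y$ with $\sum_i|a(y_i)|^2\le4$ for all $a\in B_{Y'}$.

Let $\sigma$ be uniformly distributed on the integers modulo $n$, and put $x_j=y_{j+\sigma}$. Then $|x_j|_u\le2/\sqrt n$, so all the $x_j$ lie in $V$ when $n$ is large. At each $\omega$, the numbers $p(x_j)$ are a permutation of the numbers $p(y_i)$. Therefore
$$\sum_iP\{p(y_i)<\varepsilon\}=\sum_jP\{p(x_j)<\varepsilon\}>n(1-\lambda).$$
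So some constant vector $y_i$ lies in $V$, although $|y_i|_u=1$.\eop

\hd{Example 3.5.} Let the base be atomless and let $H$ be an infinite dimensional Hilbert space. The extension and separation theorems hold for cylindrical random variables and for strong random operators on $H$. They hold for $\mathcal L(L^p,S)$ when $1<p\le\infty$, and for the module $\mathcal L(C(K),L^0)$ of random Radon measures. They fail for $\mathcal L(L^1[0,1],S)$.

They also fail for Skorohod's \emph{weak} random operators, that is, the continuous bilinear maps $H\times H\to L^0$ under uniform convergence on $B_H\times B_H$. Indeed, let $(b_i)$ be an orthonormal sequence in $H$. Sending $(\xi_i)$ to the form $\sum_i\xi_i\langle x,b_i\rangle\langle y,b_i\rangle$ embeds $c_0\otimes L^0$ isometrically in this module, and Theorem 3.3 applies.

\subsection{Stochastically continuous processes}

A compact space is \emph{scattered} if each of its nonempty subsets has an isolated point.

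\hd{Theorem 3.6.} Let the base be atomless. The following are equivalent: $K$ is scattered; $C(K,S)$ has the separation property; $C(K,S)$ has the extension property. If $K$ is infinite, $C(K,S)$ does not have small trimmed means.

\hd{Proof.} Let $K$ be scattered, and let $G$ be a nonempty closed $L^0$-convex set with $x\notin G$. Lemma 2.4(3) gives $\varepsilon>0$ and $\mu$ with $d_\mu\ge\varepsilon$ on $G-x$. Radon measures on $K$ are purely atomic \cite{Rud}, so $\mu(K\setminus K_0)\le\varepsilon/2$ for some finite set $K_0$. Then
$$\E\Big[\max_{t\in K_0}\|y(t)-x(t)\|\wedge1\Big]\ge\varepsilon/2\qquad(y\in G).$$
Separate the image of $x$ from the closure of the image of $G$ in the $RN$ module $S^{K_0}$, and compose with the restriction map. This proves the separation property. The extension property follows by Theorem 2.1(2).

If $K$ is not scattered, it maps continuously onto $[0,1]$ \cite{PS}. By the Hahn--Mazurkiewicz theorem, $[0,1]$ maps onto $B_{\ell_1}$ with its weak$^*$ topology as the dual ball of $c_0$. Hence $c_0\otimes L^0$ embeds isometrically in $C(K,S)$, and Theorem 3.3 applies.

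Finally, let $K$ be infinite and $m\ge1$. Take continuous functions $h_1,\dots,h_m:K\to[0,1]$ with disjoint supports, and points $t_i$ with $h_i(t_i)=1$. With $\sigma$ uniform modulo $m$, the processes $x_j=m\,h_{j+\sigma}\,s$ satisfy $|x_j|_u\le1/m$. An $\eta$-trimmed mean $z=\frac1m\sum\xi_jx_j$ has $\|z(t_i)\|=\xi_{i-\sigma}$. Averaging over $i$ gives $|z|_u\ge1-\eta$.\eop

So for infinite scattered $K$, separation holds but equicontinuous separation fails. By Kalton's theorem, no $F$-space behaves in this way.

\subsection{Kalton's theorem over $L^0$}

\hd{Theorem 3.7.} Every $F$-module over $(\Omega,\F,P)$ with the extension property is random locally convex if and only if $(\Omega,\F,P)$ is purely atomic.

\hd{Proof.} Suppose that the atomless part $B$ of $\Omega$ has positive probability. Form $\ell_2\inj L^0$ over $B$ with the conditional probability, and let $L^0(\F,\R)$ act by restriction to $B$. All homomorphisms into $L^0$ and all $L^0$-seminorms on its submodules vanish off $B$. By Theorem 3.1, this $F$-module has the extension property and is not random locally convex.

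Conversely, let $\Omega$ be the union of the atoms $A_n$, and let $E$ be an $F$-module with the extension property. Each $E_n=I_{A_n}E$ is an $F$-space, and its linear subspaces are submodules. So every continuous linear functional on a subspace of $E_n$ extends continuously to $E_n$. By Kalton's theorem \cite{Kal}, $E_n$ is locally convex.

By \eqref{small}, the topology of $E$ is the weakest one that makes all the maps $x\mapsto I_{A_n}x$ continuous. This is the topology $\Tel$ of the $L^0$-seminorms $x\mapsto q(I_{A_n}x)I_{A_n}$, where $q$ runs over the continuous seminorms on $E_n$.\eop

\section{Random conjugate spaces under the uniform topology}

In this section the base is atomless, $Y$ has finite cotype, and $E=Y\inj L^0$. For a Radon probability $\mu$ on the weak$^*$ compact ball $B_{Y'}$ put
$$p_\mu(x)=\int|x(a)|\,d\mu(a).$$
We have $\E p_\mu\le\varepsilon$ on the set $U$ of \eqref{U}, and each $U_\lambda$ is a neighborhood. So $p_\mu$ is almost surely finite, and it is a $\mathcal T_u$-continuous $L^0$-seminorm. The family $\mathcal P$ of all the $p_\mu$ makes $E$ a random locally convex module. If $\dim Y=\infty$, Lemma 3.4 shows that its topology $\Tel$ is strictly weaker than $\mathcal T_u$.

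\hd{Theorem 4.1.} (1) A stable set $G\subset E$ has the same closure under $\mathcal T_u$ and under the topology $\Tel$ of $\mathcal P$. If $G$ has the countable concatenation property, this is also its closure under the locally $L^0$-convex topology $\mathcal T_c$ of $\mathcal P$.

(2) An $L^0$-linear map $f:E\to L^0$ is $\mathcal T_u$-continuous if and only if $|f|\le\xi p_\mu$ for some $\xi\in L^0_+$ and some $\mu$. Thus the three topologies give the same random conjugate space.

\hd{Proof.} (1) Let $G$ be nonempty and let $x$ lie outside its $\mathcal T_u$-closure. Lemma 2.4(3) gives $\mu$ and $\varepsilon>0$ with $\E[p_\mu(y-x)\wedge1]\ge d_\mu(y-x)\ge\varepsilon$ for all $y\in G$. So $x$ lies outside the $\Tel$-closure. The other inclusion holds because $\Tel$ is weaker. The assertion about $\mathcal T_c$ now follows from \cite[Theorem 3.18]{Guo}.

(2) The bound clearly implies continuity. Let $f$ be continuous, and take $B\subset B_f$ and $x_0$ with $f(x_0)=I_B$ as in the proof of Theorem 2.1(2). The set $G=\{x:f(x)=I_B\}$ is closed and stable, and $0\notin G$. As in (1), $\gamma=\bigwedge p_\mu(G)$ is nonzero for some $\mu$. Since $I_BG\subset G$, the set $B'=\{\gamma>0\}$ is contained in $B$.

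For $x\in E$ put $A=B\cap\{f(x)\ne0\}$. Then $(I_A/f(x))x+I_{A^c}x_0\in G$. It follows that $\gamma|f(x)|\le p_\mu(x)$ on $B'$.

Cover $B_f$ by a maximal disjoint family of such sets $B_n'$, with corresponding $\gamma_n$ and $\mu_n$. Take $\mu=\sum c_n\mu_n$, where $c_n>0$ and $\sum c_n=1$, and take $\xi=\sum I_{B_n'}/(c_n\gamma_n)$. This proves the bound.

Such a bound gives continuity for both topologies of $\mathcal P$. Conversely, a $\mathcal T_c$-continuous $L^0$-linear function is $\Tel$-continuous \cite[Subsection 1.2]{Guo}, hence $\mathcal T_u$-continuous.\eop

For a Hilbert space, $\mathcal P$ is a random form of the Sazonov topology \cite{Saz}, and the representation becomes explicit.

\hd{Corollary 4.2.} Let $H$ be a separable Hilbert space. The elements of $(H\inj L^0)^*$ are exactly the continuous extensions of the maps $x\mapsto\langle x,Jh\rangle$ on $H\otimes L^0$, where $J$ is a nonrandom Hilbert--Schmidt operator and $h\in L^0(\F,H)$.

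\hd{Proof.} Given $\mu$, the operator $J=(\int a\otimes a\,d\mu)^{1/2}$ is Hilbert--Schmidt, and $p_\mu(x)\le\|Jx\|$ on $H\otimes L^0$. If $|f|\le\xi p_\mu$, then $Jx\mapsto f(x)$ is continuous on a submodule of the $RN$ module $L^0(\F,H)$. The extension theorem and the Riesz theorem \cite[Theorems 2.9 and 4.3]{Guo} give $h$ with $f(x)=\langle Jx,h\rangle=\langle x,Jh\rangle$.

Conversely, let $J$ have Hilbert--Schmidt norm $1$. Choose an orthonormal basis $(b_i)$ for which the $Jb_i$ are orthogonal. Let $\mu$ be the law of $\sum\epsilon_iJb_i$ with independent uniform signs. By Khintchine's inequality, $|\langle x,Jh\rangle|\le\|h\|\,\|J^*x\|\le\sqrt2\,\|h\|\,p_\mu(x)$.\eop

\section{Further remarks on the three topologies}

The comparison of $\Tel$ and $\mathcal T_c$ in \cite{Guo} rests on the fact that concatenation makes different topologies agree on closures. Lemma 2.4 and Theorem 4.1 show that, over an atomless base, this effect reaches topologies that no $L^0$-seminorms define. It also explains why Kalton's theorem fails there. Submodules and $L^0$-convex sets are stable, so the Hahn--Banach theorems see only the closures of stable sets. Over a trivial base every set is stable, and these closures determine the topology. Over an atomless base they do not.

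Three questions are left open. First, the approximation property enters Theorem 3.1 only in passing from finite rank operators to all of $\mathcal L(X,S)$, and we do not know whether it can be dropped. Second, we do not know whether Theorem 2.3 holds for every topological $L^0$-module. Third, we have no intrinsic description of the extension property for an arbitrary $F$-module. Theorem 3.6 shows that small trimmed means are not necessary for it.

\end{document}
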